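\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{Decay rates and energy for critical Dirac equations}
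\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every non-trivial finite-energy solution of a critical Dirac equation on $\R^n$, $n\geq2$, decays at the exact rate $|x|^{-(n-1+k)}$ for some integer $k\geq0$. We prove that $k+1$ is at most a dimensional constant times the energy. The linear bound is optimal in every dimension: for each $k$ we find a solution of the spinorial Yamabe equation with this rate and with energy comparable to $k+1$. The main tool is a Carleman estimate whose weight has arbitrarily many logarithmic poles and whose constant does not depend on their number or position.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $n\geq2$ and let $\alpha_1,\dots,\alpha_n$ be Hermitian $N\times N$ matrices with $\alpha_j\alpha_k+\alpha_k\alpha_j=2\delta_{j,k}$. We put
$$
\cD=-\I\,\alpha\cdot\nabla\,,\qquad 2^\sharp=\frac{2n}{n-1}\,,\qquad p=2^\sharp-1=\frac{n+1}{n-1}\,.
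$$
We consider the spinorial Yamabe equation
\be\label{model}
\cD\psi=|\psi|^{2^\sharp-2}\psi\qquad\text{on }\R^n
\ee
and the more general equations
\be\label{general}
\cD\psi=h(x,\psi)\,\psi\qquad\text{on }\R^n\,,
\ee
where $h$ is matrix-valued and its operator norm satisfies
\be\label{hass}
\|h(x,z)\|\leq M|z|^{2^\sharp-2}\qquad\text{for all }x\in\R^n,\ z\in\C^N .
\ee
No regularity of $h$ is required. The \emph{energy} of a weak solution $\psi\in L^{2^\sharp}(\R^n,\C^N)$ is the conformally invariant quantity
$$
E(\psi)=M^n\int_{\R^n}|\psi|^{2^\sharp}\,dx\,.
$$
For $l\geq0$, let $\mathcal H_l$ be the space of solutions of $\cD Y=0$ on $\R^n\setminus\{0\}$ which are homogeneous of degree $-(n-1+l)$.

Borrelli and Frank \cite[Theorem 1.1]{BF} proved that every such solution satisfies
\be\label{BFthm}
\psi(x)=Y_0(x)+O(|x|^{-n+1-\beta})\qquad\text{as }|x|\to\infty,\ \text{for all }\beta<1\,,
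\ee
with some $Y_0\in\mathcal H_0$. They also showed, for $n=2$, that $Y_0$ can vanish. In that case \eqref{BFthm} does not identify the decay of $\psi$. Our first theorem gives the leading term in all cases and limits how fast the decay can be.

\begin{thm}\label{main}
Assume \eqref{hass} and let $0\not\equiv\psi\in L^{2^\sharp}(\R^n,\C^N)$ be a weak solution of \eqref{general}. Then there are an integer $k\geq0$ and functions $Y_l\in\mathcal H_l$, $k\leq l\leq\lceil pk\rceil$, with $Y_k\not\equiv0$, such that
\be\label{expansion}
\Big|\psi(x)-\sum_{l=k}^{\lceil pk\rceil}Y_l(x)\Big|\leq C_\psi\,|x|^{-n-pk}(\log|x|)^{\iota}\qquad\text{for all }|x|\geq2\,,
\ee
where $\iota=1$ if $pk$ is an integer and $\iota=0$ otherwise. Moreover,
\be\label{linear}
k+1\leq C_n\,E(\psi)
\ee
with a constant $C_n$ depending only on $n$.
\end{thm}

We call $k$ the \emph{decay index} of $\psi$. For $k=0$ the remainder in \eqref{expansion} is $|x|^{-n}\log|x|$. This logarithm cannot be removed, and the exponent $n+pk$ cannot be improved for any $k$; see Remark \ref{remainder}.

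The main point of Theorem \ref{main} is \eqref{linear}. Our second theorem shows that it is optimal up to the value of $C_n$, already for \eqref{model}.

\begin{thm}\label{examples}
For every $n\geq2$ and every integer $k\geq0$, equation \eqref{model} has a solution with decay index exactly $k$ and
$$
\int_{\R^n}|\psi|^{2^\sharp}\,dx\leq C_n'\,(k+1)\,,
$$
where $C_n'$ depends only on $n$.
\end{thm}

Thus the least energy of a solution with decay index $k$ is comparable to $k+1$. We do not determine the best constant in \eqref{linear}. By conformal invariance, Theorem \ref{main} also applies at finite points.

\begin{corollary}\label{zeros}
Under the assumptions of Theorem \ref{main}, for every $x_0\in\R^n$ there is an integer $k$ with $1\leq k+1\leq C_nE(\psi)$ such that $0<\limsup_{x\to x_0}|x-x_0|^{-k}|\psi(x)|<\infty$.
\end{corollary}

Let us compare these results with earlier work. Further terms in \eqref{BFthm} are obtained in \cite[Section 5]{BF} for a special class of $h$. Expansions near a zero with a non-vanishing homogeneous leading term appear in the work on nodal sets of B\"ar \cite{Ba}, of Borrelli, Malchiodi and Wu \cite{BMW} and of Borrelli and Wu \cite{BW}. The last two follow Caffarelli and Friedman \cite{CF}. Together with the Kelvin transform, these arguments essentially give the existence of some finite $k$. They rely on qualitative unique continuation and give no bound on $k$.

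For \eqref{model} with $n=2$, the Gauss--Bonnet formula bounds the number of zeros linearly by the energy \cite[Section 8]{Am}. The solutions then correspond to rational maps, and Xu \cite{Xu} recently determined all their energies. The case $n=2$ of Theorem \ref{examples} is contained in \cite[Theorem 7.1]{BF}. These arguments are specific to surfaces.

For $n\geq3$ we know of no earlier bound on $k$ in terms of the energy, linear or not, apart from results at or near the ground state level \cite{Is,BMW,Xu}. Infinitely many solutions of \eqref{model} were found in \cite{Ma}, but we are not aware of any with prescribed decay index. The solutions that we construct for $n\geq3$ and $k\geq1$ vanish on a subspace of codimension two, so they also attain the bound $n-2$ of \cite{BMW} on the dimension of the nodal set.

The energy controls the $L^n$ norm of the potential $h(x,\psi)$, but this information alone does not imply \eqref{linear}. For $n\geq5$, Wolff \cite{Wo} constructed a function $u\not\equiv0$ with a zero of infinite order and $|\Delta u|\leq V|\nabla u|$, $V\in L^n$. For a constant spinor $\xi$, the spinor $\psi=\cD(u\xi)$ then satisfies $|\cD\psi|\leq V|\psi|$. We use the nonlinearity to show that the potential is dominated by at most $CE(\psi)$ of the functions
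$$
B_{y,r}(x)=\frac{r}{r^2+|x-y|^2}\,,\qquad y\in\R^n,\ r>0\,,
$$
and then apply the following inequality.

\begin{thm}\label{carleman}
There are an integer $\gamma\geq0$ and constants $K_0,C$, depending only on $n$, with the following property. Let $J\geq1$, $y_1,\dots,y_J\in\R^n$, $r_1,\dots,r_J>0$ and $K\geq K_0$, and set
\be\label{weight}
\phi(x)=\frac K2\sum_{j=1}^J\log\big(|x-y_j|^2+r_j^2\big)\,,\qquad \mu=\big(|\nabla\phi|^2+\Delta\phi\big)^\gamma e^{2\phi}\,.
\ee
Then every compactly supported $\psi$ with $\psi,\cD\psi\in L^2(\R^n,\C^N)$ satisfies
\be\label{carl}
K\int_{\R^n}\sum_{j=1}^JB_{y_j,r_j}^2\,|\psi|^2\,\mu\,dx\leq C\int_{\R^n}|\cD\psi|^2\,\mu\,dx\,.
\ee
\end{thm}

For $n=2$ this is Carleman's classical inequality for $\bar\partial$. Weights with many poles were used in that setting by Donnelly and Fefferman \cite{DF}. In higher dimensions a single logarithm is a limiting Carleman weight \cite{KSU}. For Dirac operators with such weights see \cite{ST}, where the estimate is deduced from one for the Laplacian, as it is here. See also \cite{RZ} for recent weighted estimates with radial and quadratic weights. The difficulty in \eqref{carl} is the uniformity in $J$, $y_j$ and $r_j$. The weight may have many critical points, and its convexity may be arbitrarily weak compared with its Hessian.

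\subsection{Motivation: bubbles of bounded energy}

Solutions of \eqref{model} are the profiles in Isobe's decomposition \cite{Is} of Palais--Smale sequences for critical Dirac equations on compact spin manifolds. The tail of a profile governs its interaction with the background and with the other profiles. Recent blow-up analysis \cite{LT} treats the first energy threshold, where the profile is a ground state and $k=0$. By Theorem \ref{main}, at any energy level $E$ only the first $C_nE$ decay rates can occur. By Theorem \ref{examples}, a fixed proportion of them is realized by solutions of energy at most $E$ when $E$ is large.

\subsection{Outline of the paper}

In Section \ref{sec:bubbles} we dominate a solution by bubbles. Section \ref{sec:log} contains pointwise properties of the weight \eqref{weight}, which are used in Section \ref{sec:carleman} to prove Theorem \ref{carleman}. Theorem \ref{main} and Corollary \ref{zeros} are proved in Section \ref{sec:asymp}, and Theorem \ref{examples} in Section \ref{sec:excited}.

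Unless otherwise stated, $C$ and $c$ are positive constants depending only on $n$ and on the number of derivatives taken. Integrals without a domain are over $\R^n$.

\section{Domination by bubbles}\label{sec:bubbles}

Let $\psi$ be as in Theorem \ref{main}. Replacing $\psi$ by $M^{(n-1)/2}\psi$, we assume from now on that $M=1$. With $\lambda=(n-1)/2$ and $V=|\psi|^{1/\lambda}$ we then have
$$
|\cD\psi|\leq V|\psi|=|\psi|^p\,.
$$
Let $\Gamma(x)=\I|\Sph^{n-1}|^{-1}|x|^{-n}\alpha\cdot x$ be the fundamental solution of $\cD$. We use two facts from \cite[Lemmas 2.1, 2.2 and Propositions 3.1, 3.2]{BF}, whose proofs do not depend on the choice of the $\alpha_j$. First, $u=\Gamma*\cD u$ whenever $u\in L^{2^\sharp}$ and $\cD u\in L^{2n/(n+1)}$. Second, $\psi$ is bounded and uniformly H\"older continuous. In particular, $V$ is continuous and tends to zero at infinity.

\begin{proposition}\label{bubbles}
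There are $J\leq CE(\psi)$ points $y_j\in\R^n$ and radii $r_j>0$ such that
$$
V\leq C\max_{1\leq j\leq J}B_{y_j,r_j}\qquad\text{on }\R^n.
$$
\end{proposition}

Bounds of this form are familiar from scalar blow-up theory \cite{DHR,Pr}, and the selection of points below is borrowed from there. We need the constants to be independent of the energy. We begin with an estimate on annuli.

\begin{lemma}\label{neck}
There is an $\eps_0=\eps_0(n)>0$ with the following property. If $0<r<R\leq\infty$ and $V(x)\leq\eps_0/|x|$ on $A=\{2r\leq|x|\leq R/2\}$, then $V(x)\leq C(r|x|^{-2}+R^{-1})$ on $A$.
\end{lemma}

\begin{proof}
We may assume $R<\infty$ and $\eps_0\leq1$. For $x\in A$ we have
\be\label{rep}
|\psi(x)|\leq C\big(r^\lambda|x|^{-2\lambda}+R^{-\lambda}\big)+C\int_A|x-y|^{1-n}\,V|\psi|\,dy\,.
\ee
If $|x|\leq8r$ or $|x|\geq R/8$, this follows from the hypothesis. Otherwise it follows from $\chi\psi=\Gamma*\cD(\chi\psi)$, where $\chi$ is a cut-off function supported in $A$ and equal to one for $4r\leq|x|\leq R/4$.

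Let $\lambda'=(\lambda+\frac12)/p<\lambda$ and $\beta(x)=|x|^{-\lambda}\big((r/|x|)^{\lambda'}+(|x|/R)^{\lambda'}\big)$. For $0<t<n-1$ we have $\int|x-y|^{1-n}|y|^{-1-t}dy=C_t|x|^{-t}$. Using this with $t=\lambda\pm\lambda'$, we see from \eqref{rep} that the finite number $S=\sup_A|\psi|/\beta$ satisfies $S\leq C+C\eps_0S$. Hence $S\leq C$ if $\eps_0$ is small. Consequently
$$
V|\psi|=|\psi|^p\leq C\big(r^{\lambda+1/2}|y|^{-n-1/2}+R^{-\lambda-1/2}|y|^{-1/2}\big)\qquad\text{on }A\,.
$$
With this bound, the integral in \eqref{rep} is at most $C(r^\lambda|x|^{-2\lambda}+R^{-\lambda})$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bubbles}]
\emph{Step 1. Selection of points.} Let $\eps\leq\eps_0/2$ be a small dimensional constant. Given $y_1,\dots,y_{j-1}$, set
$$
A_j=\{x:\ |x-y_i|\,V(x)\geq\eps\ \text{for all}\ i<j\}\,.
$$
If this closed set is not empty, let $y_j$ maximize $V$ on it and put $r_j=\eps/V(y_j)$. For $i<j$ we have $|y_i-y_j|\geq r_j\geq r_i$, so the balls $U_j=\{|x-y_j|<r_j/2\}$ are disjoint.

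On $U_j$ we have $V\leq2\eps/r_j$. This is clear at points of $A_j$, and at the other points $V(x)<\eps/|x-y_i|\leq2\eps/r_j$ for some $i<j$. Writing $\chi\psi=\Gamma*\cD(\chi\psi)$ with a cut-off function for $U_j$, we find
$$
(\eps/r_j)^\lambda=|\psi(y_j)|\leq C\eps\,(\eps/r_j)^\lambda+Cr_j^{-\lambda}\|\psi\|_{L^{2^\sharp}(U_j)}\,.
$$
For small $\eps$ this gives $\int_{U_j}|\psi|^{2^\sharp}\geq c$. Therefore the process stops after $J_0\leq CE(\psi)$ steps. Given $x$, the largest $j$ with $x\in A_j$ satisfies
\be\label{weak}
V(x)\leq\eps/\max\{r_j,|x-y_j|\}\,.
\ee

\emph{Step 2. Necks.} Fix $x$, let $j$ be as in \eqref{weak} and put $t=\max\{r_j,|x-y_j|\}$. Let $r\leq t<R$ be consecutive elements of
$$
\{r_j\}\cup\{|y_i-y_j|:\ i\neq j\}\cup\{\infty\}\,.
$$
If $2r\leq|x'-y_j|\leq R/2$, then $|x'-y_i|\geq|x'-y_j|/2$ for all $i$, and so $V(x')\leq2\eps/|x'-y_j|$. If $2r<t<R/2$ we apply Lemma \ref{neck}, and otherwise we use \eqref{weak}. In both cases
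$$
V(x)\leq C(rt^{-2}+R^{-1})\leq C\big(B_{y_j,r}(x)+B_{y_j,R}(x)\big)\,,
$$
where $B_{y,\infty}=0$.

\emph{Step 3. Counting scales.} It remains to dominate all the functions $B_{y_j,|y_i-y_j|}$ by $J_0-1$ further bubbles. We use the farthest point ordering \cite{Go}. Relabel the points as $y_1',y_2',\dots$ so that each $y_l'$ maximizes the distance to $\{y_1',\dots,y_{l-1}'\}$, and call this distance $\rho_l$.

Given $i\neq j$, let $d=|y_i-y_j|$. Let $l\geq2$ be the first index for which $\{y_1',\dots,y_l'\}$ meets both closed balls of radius $d/3$ around $y_i$ and $y_j$. One of these balls contains $y_l'$ and no earlier point, so $\rho_l\geq d/3$. The other contains an earlier point, so $\rho_l\leq5d/3$. Since $|y_l'-y_j|\leq4d/3$, we get $B_{y_j,d}\leq CB_{y_l',\rho_l}$. The proposition follows with $J=2J_0-1$.
\end{proof}

\section{Logarithmic potentials}\label{sec:log}

Let $\phi$ be given by \eqref{weight}. We write $z_j=x-y_j$ and $s_j=(|z_j|^2+r_j^2)^{-1}$, and for unit vectors $e$ we define
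\begin{gather*}
\eta=\nabla\phi=K\sum_js_jz_j\,,\qquad a=K\sum_js_j\,,\qquad b=K\sum_jr_j^2s_j^2=K\sum_jB_{y_j,r_j}^2\,,\\
g(e)=K\sum_js_j^2(z_j\cdot e)^2\,,\qquad \delta^{-2}=\max_js_j\leq a/K\,.
\end{gather*}
The Hessian of $\phi$ is $\phi''=a-2K\sum_js_j^2\,z_j\otimes z_j$. For an orthonormal basis $(e_i)$ we have $\sum_ig(e_i)=a-b$. Let $\Delta_\Pi$ denote the trace of the Hessian on the plane $\Pi$ spanned by $e_1$ and $e_2$. Then
\be\label{trace}
\Delta_\Pi\phi=2b+2\sum_{i\geq3}g(e_i)\,,\qquad \Delta\phi=(n-2)a+2b\,.
\ee
Since $|\nabla^ls_j|\leq Cs_j^{1+l/2}$ and $|\nabla^l(s_jz_j)|\leq Cs_j^{(1+l)/2}$, we have for $l\geq1$
\be\label{basic}
|\nabla^la|\leq Ca\,\delta^{-l},\qquad|\nabla^lb|\leq Cb\,\delta^{-l},\qquad|\nabla^l\eta|\leq Ca\,\delta^{1-l}.
\ee

We also introduce the barycenter $\bar y=a^{-1}K\sum_js_jy_j$ and the vector $\bar z=x-\bar y=\eta/a$, together with
$$
\Lambda=\frac{|\eta|^2}a=a|\bar z|^2\,,\qquad d_j=|y_j-\bar y|^2+r_j^2\,,\qquad\Theta=K\sum_js_j^2d_j\geq b>0\,.
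$$
For a pure logarithm $\Lambda$ would be constant and $\Theta$ would vanish. The next lemma says that, in general, $\Theta$ controls the variation of $\Lambda$.

\begin{lemma}\label{Lambda}
The following estimates hold on $\R^n$ for all unit vectors $e$.
\begin{enumerate}
\item[(a)] $\frac12a-\Lambda\delta^{-2}\leq\Theta\leq2a+2\Lambda\delta^{-2}$.
\item[(b)] $|\nabla^l\bar y|\leq C\delta^{1-l}\sqrt{\Theta/a}$ and $|\nabla^l\Theta|\leq C\delta^{-l}\Theta$ for $l\geq1$.
\item[(c)] $|\nabla\Lambda|\leq6\sqrt{\Lambda\Theta}$, and $|\nabla^l\Lambda|\leq C\delta^{2-l}\Theta$ for $l\geq2$.
\item[(d)] $\partial_e^2\Lambda\geq2\Theta-16(1+\Lambda/K)\,g(e)$.
\item[(e)] $|\partial_e\Lambda|\leq2|\eta\cdot e|+\big(4\sqrt\Lambda+2\Lambda/\sqrt K\big)\sqrt{g(e)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z_j=(z_j,r_j)\in\R^{n+1}$ and identify $\bar z$ with $(\bar z,0)$. Then $|Z_j|^2=s_j^{-1}$ and $d_j=|Z_j-\bar z|^2$. Hence
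\be\label{sd}
\tfrac12-s_j|\bar z|^2\leq s_jd_j\leq2+2s_j|\bar z|^2\leq2+2\Lambda/K\,.
\ee
Multiplying by $Ks_j$ and summing gives (a).

By the Cauchy--Schwarz inequality, $K\sum_js_j^{3/2}d_j^{1/2}\leq\sqrt{a\Theta}$. Differentiating the relation $\sum_js_j(\bar y-y_j)=0$ once gives $|\partial_e\bar y|\leq2\sqrt{\Theta/a}$. Differentiating it $l$ times gives the first bound in (b) by induction. It follows that
$$
|\nabla^ld_j|\leq C\delta^{1-l}\sqrt{d_j\Theta/a}+C\delta^{2-l}\Theta/a\,,
$$
and the Leibniz rule yields the second bound in (b).

From $\Lambda=a|\bar z|^2$ we get
$$
\partial_e\Lambda=2K\sum_js_j^2\big(|Z_j|^2\bar z-|\bar z|^2z_j\big)\cdot e-2a\,\bar z\cdot\partial_e\bar y\,.
$$
Since $\big||Z_j|^2\bar z-|\bar z|^2Z_j\big|=|Z_j||\bar z|\sqrt{d_j}$, this proves the first bound in (c).

For any $y\in\R^n$ we have $K\sum_js_j(|y-y_j|^2+r_j^2)=K\sum_js_jd_j+a|y-\bar y|^2$. We use this with $y=x$ and with $y=\bar y(x_0)$, where $x_0$ is fixed, and subtract. The result is
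\be\label{variance}
\Lambda(x)=KJ-K\sum_js_j(x)\,d_j(x_0)+a(x)\,|\bar y(x)-\bar y(x_0)|^2\,.
\ee
Differentiating $l\geq2$ times at $x=x_0$ and using (b), we obtain the second bound in (c). The last term of \eqref{variance} has a non-negative Hessian at $x_0$, and $\partial_e^2s_j=-2s_j^2+8s_j^3(z_j\cdot e)^2$. Together with \eqref{sd} this gives (d).

Finally, $\partial_e\Lambda=(2\eta\cdot\phi''e-\Lambda\,\partial_ea)/a$. By the Cauchy--Schwarz inequality, $|\phi''e-ae|\leq2\sqrt{ag(e)}$ and $|\partial_ea|\leq2a\sqrt{g(e)/K}$. This proves (e).
\end{proof}

We note a consequence of \eqref{basic} and (a)--(c). If $1\leq t\leq K$, then $\Theta\leq2a(\Lambda+t)/t$, and therefore
\be\label{slow}
|\nabla\log f|^2+|\nabla^2\log f|\leq Ca/t\qquad\text{for each }f\in\{a,\,b,\,\Theta,\,\Lambda+t\}\,.
\ee

\section{The Carleman estimate and proof of Theorem \ref{carleman}}\label{sec:carleman}

Until the proof of Theorem \ref{carleman} we assume $n\geq3$, so that $a\leq\Delta\phi\leq na$. We first work away from the critical points of $\phi$.

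\begin{proposition}\label{noncrit}
If $L$ is sufficiently large, depending only on $n$, and $K\geq L$, then every real $u\in C_c^\infty(\{\Lambda>L\})$ satisfies
$$
\int\big(b+\Lambda^{-2}\Theta\big)\,e^{2\phi}u^2\leq C\int|\eta|^{-2}e^{2\phi}|\Delta u|^2\,.
$$
\end{proposition}

\begin{proof}
We work in the set $\{\Lambda>L\}$ and write
$$
\eps=1/L\,,\qquad\sigma=1/\Lambda<\eps\,,\qquad H=\sigma^2\Theta\,,\qquad G=b+H\,.
$$
The constants in this proof do not depend on $L$. We shall use the corrected weight
$$
\Phi=\phi+\tfrac{n-2}4\,\sigma\,,\qquad\text{with}\quad\omega=|\nabla\Phi|^{-2}\,,\quad\nu=\sqrt\omega\,\nabla\Phi\,,\quad\kappa=\omega\,\Delta\Phi\,.
$$

\emph{Step 1. Sizes.} Define $\ell$ by $\ell^{-1}=a/|\eta|+\delta^{-1}$. Then $\ell^{-1}\leq2\eps|\eta|$, and $\Theta\leq2\Lambda\ell^{-2}$ by Lemma \ref{Lambda}(a). Hence
\be\label{sizes}
G\leq C\eps|\eta|^2\,,\qquad\sqrt{\sigma H}\leq C\eps^2|\eta|\,.
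\ee
We write $f=\cO(F)$ if $|\nabla^lf|\leq CF\ell^{-l}$ for all $l\geq0$. This notation is compatible with products. By \eqref{basic} and Lemma \ref{Lambda}(b), we have $f=\cO(|f|)$ for each of $f=\eta,\,|\eta|^{-2},\,a,\,b,\,\bar z,\,\sigma,\,G$. By Lemma \ref{Lambda}(c), $\nabla\Lambda=\cO(\sqrt{\Lambda\Theta})$ and $\nabla^2\Lambda=\cO(\Theta)$. Therefore
\be\label{sigma}
\nabla\sigma=\cO(\sqrt{\sigma H})\,,\qquad\nabla^2\sigma=\cO(H)\,.
\ee
In particular, for small $\eps$, $|\nabla\Phi|$ is comparable to $|\eta|$, $\omega=\cO(\omega)$ and $|\kappa|\leq C\eps$.

\emph{Step 2. We show that}
\be\label{kappa}
|\Delta\kappa-(n-2)\Delta\sigma|\leq C\eps G\,.
\ee
Since $\eta/|\eta|^2=\sigma\bar z$, it follows from \eqref{trace}, \eqref{sizes} and \eqref{sigma} that
$$
\Delta\Phi=(n-2)a+\cO(G)\,,\qquad\omega=|\eta|^{-2}\Big(1-\tfrac{n-2}2\,\sigma\,\bar z\cdot\nabla\sigma+\cO\big(\sigma H|\eta|^{-2}\big)\Big).
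$$
Thus
$$
\kappa=(n-2)\sigma-\tfrac{(n-2)^2}6\,\bar z\cdot\nabla\sigma^3+\cO\big(G|\eta|^{-2}\big)\,.
$$
The Laplacian of the last term is bounded by $C\eps^2G$. For the middle term we use $\nabla^2\sigma^3=\cO(\sigma^2H)$, $|\bar z|=(\sigma|\eta|)^{-1}$ and $\Delta\bar z=-\Delta\bar y$. By Lemma \ref{Lambda}(b),
$$
|\Delta(\bar z\cdot\nabla\sigma^3)|\leq C\frac{|\bar z|\sigma^2H}{\ell}+|\Delta\bar y||\nabla\sigma^3|\leq C\frac{\sigma H}{|\eta|\ell}+C\frac{\sigma^{3/2}H}{\sqrt K}\leq C\eps^2H\,.
$$

\emph{Step 3. We show that every plane $\Pi$ containing $\nu$ satisfies}
\be\label{plane}
4\Delta_\Pi\Phi-(n-2)\Delta\sigma\geq2G\,.
\ee
Let $e\perp\nu$ be a unit vector. Then $\eta\cdot e=\frac{n-2}4\sigma^2\partial_e\Lambda$. For small $\eps$, Lemma \ref{Lambda}(e) therefore gives $(\partial_e\Lambda)^2\leq C(\Lambda+\Lambda^2/K)g(e)$. Using also Lemma \ref{Lambda}(d), we find
$$
\partial_e^2\sigma=-\sigma^2\partial_e^2\Lambda+2\sigma^3(\partial_e\Lambda)^2\leq-2H+C\eps^2g(e)\,.
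$$
Let $e_3,\dots,e_n$ be an orthonormal basis of $\Pi^\perp$. By \eqref{trace} and the choice of the coefficient of $\sigma$ in $\Phi$, the left side of \eqref{plane} equals
$$
8b+\sum_{i\geq3}\big(8g(e_i)-(n-2)\partial_{e_i}^2\sigma\big)\geq8b+2(n-2)^2H\geq2G\,.
$$

\emph{Step 4. An identity.} Let $v=e^\Phi u$. Then $e^\Phi\Delta u=Sv+Av$, where
$$
Sv=\Delta v+|\nabla\Phi|^2v\,,\qquad Av=-2\nabla\Phi\cdot\nabla v-(\Delta\Phi)v\,.
$$
With $X=\omega\nabla\Phi$ we have $\omega Av=-2X\cdot\nabla v-\kappa v$. Since $\int v\,Av=0$, integration by parts gives
$$
\int\omega\,Sv\,Av=\int\Big(2\sum_{i,j}\partial_iX_j\,\partial_iv\,\partial_jv+(\kappa-\operatorname{div}X)|\nabla v|^2-\tfrac12(\Delta\kappa)v^2\Big).
$$
Here $\partial_iX_j=\omega\big(\Phi_{ij}-2(\Phi''\nu)_i\nu_j\big)$ and $\kappa-\operatorname{div}X=2\omega\,\Phi''(\nu,\nu)$. Decompose $\nabla v=\nabla'v+(\partial_\nu v)\nu$ with $\nabla'v\perp\nu$. All terms containing $\partial_\nu v$ cancel, and we obtain
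\be\label{identity}
\int\omega\,e^{2\Phi}|\Delta u|^2=\cQ+4\int\omega\,(\Delta_\Pi\Phi)\,|\nabla'v|^2-\int(\Delta\kappa)\,v^2\,.
\ee
In this formula $\cQ=\int\omega(|Sv|^2+|Av|^2)$, and at each point $\Pi$ is a plane containing $\nu$ and $\nabla'v$.

\emph{Step 5. Conclusion.} Let $\cI=\int G\,(v^2+\omega|\nabla v|^2)$. The definition of $A$ gives $\omega|\partial_\nu v|^2\leq\omega^2|Av|^2+\kappa^2v^2$. So, by \eqref{sizes},
\be\label{normal}
\int G\omega|\partial_\nu v|^2\leq C\eps(\cQ+\cI)\,.
\ee
For any $f=\cO(G)$ we have
$$
\int f\big(\omega|\nabla v|^2-v^2\big)=-\int f\omega\,v\,Sv-\int v\,\nabla(f\omega)\cdot\nabla v\,.
$$
The two terms on the right are bounded by $C\sqrt{\eps\cQ\cI}$ and $C\eps\cI$. With \eqref{normal} this gives
\be\label{convert}
\Big|\int f\big(\omega|\nabla'v|^2-v^2\big)\Big|\leq C\sqrt\eps\,(\cQ+\cI)\,.
\ee
We insert \eqref{kappa} into \eqref{identity}, apply \eqref{convert} with $f=\Delta\sigma$ and use \eqref{plane}. This gives
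$$
\int\omega\,e^{2\Phi}|\Delta u|^2\geq\cQ+2\int G\omega|\nabla'v|^2-C\sqrt\eps\,(\cQ+\cI)\geq(1-C\sqrt\eps)(\cQ+\cI)\,,
$$
where the last step uses \eqref{normal} and \eqref{convert} with $f=G$. Since $|\Phi-\phi|\leq C$, the proposition follows for small $\eps$.
\end{proof}

Near the critical points of $\phi$ we use that high derivatives of harmonic functions have an almost subharmonic logarithm. The underlying inequality is due to Calder\'on and Zygmund \cite{CZ}. We include a proof.

\begin{lemma}\label{kato}
Let $\gamma\geq1$ and $\theta^2=\frac{\gamma+n-2}{2\gamma+n-2}$. If $u$ is real and smooth and $w=\nabla^\gamma u$, then
$$
\tfrac12\big|\nabla|w|^2\big|\leq|w|\big(\theta|\nabla w|+C_\gamma|\nabla^{\gamma-1}\Delta u|\big)\,.
$$
\end{lemma}

\begin{proof}
Let $d=\gamma+1$. The symmetric tensor $\nabla^du$ differs from its trace-free part by at most $C_\gamma|\nabla^{\gamma-1}\Delta u|$. So it suffices to show that $|T(e_1,\cdot)|\leq\theta|T|$ for trace-free symmetric $d$-tensors $T$.

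Consider the harmonic polynomial $P(x)=T(x,\dots,x)$ and the inner product $\langle P,Q\rangle=(P(\partial)Q)(0)$, in which $x_i$ and $\partial_i$ are adjoint. Normalize $\|P\|=1$ and let $N_1=x_1\partial_1$. Then $|T(e_1,\cdot)|^2/|T|^2=\langle P,N_1P\rangle/d$. With $x'=(x_2,\dots,x_n)$ and $N'=x'\cdot\nabla_{x'}$ we have
$$
|x'|^2\Delta_{x'}=N'(N'+n-3)+\sum_{2\leq i<j}(x_i\partial_j-x_j\partial_i)^2\,,
$$
and the last sum is a non-positive operator. Hence
$$
\langle P,N_1(N_1-1)P\rangle=\|\partial_1^2P\|^2=\|\Delta_{x'}P\|^2\leq\langle P,(d-N_1)(d-N_1+n-3)P\rangle\,.
$$
This is the inequality $(2d+n-4)\langle P,N_1P\rangle\leq d(d+n-3)$, as required.
\end{proof}

We now fix $L=L(n)\geq4$ so large that Proposition \ref{noncrit} applies and that the constant $C/L$ in \eqref{slow} is small. We set
$$
m^2=|\eta|^2+La=a(\Lambda+L)\,.
$$

\begin{proposition}\label{laplace}
There are $\gamma\geq1$ and $K_0$, depending only on $n$, such that for $K\geq K_0$ and all real $u\in C_c^\infty(\R^n)$,
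$$
\int b\,m^{2\gamma}e^{2\phi}u^2\leq C\cR\,,\qquad\text{where}\quad\cR=\int e^{2\phi}\big(|\nabla^{\gamma-1}\Delta u|^2+m^{-2}|\nabla^\gamma\Delta u|^2\big)\,.
$$
\end{proposition}

\begin{proof}
Assume $K\geq12L$ and let $w=\nabla^\gamma u$. In Steps 1 and 2, only the constants denoted by $C_\gamma$ depend on $\gamma$. Define
$$
W^2=\frac{\Theta\,e^{2\phi}}{a(\Lambda+L)^3}\leq e^{2\phi}\,,\qquad\cJ=\int W^2m^2|w|^2\,,\qquad\cC=\int_{\{\Lambda\leq3L\}}a\,e^{2\phi}|w|^2\,.
$$

\emph{Step 1. We show that}
\be\label{step1}
\cJ+\int b\,e^{2\phi}|w|^2\leq C(\cC+\cR)\,.
\ee
On $\{\Lambda\leq3L\}$ we have $b\leq\Theta\leq Ca$ and $m^2\leq Ca$, and also $|\nabla\Lambda|^2+|\nabla^2\Lambda|\leq Ca$. Let $\chi$ be a smooth function of $\Lambda$ which equals one for $\Lambda\leq2L$ and zero for $\Lambda\geq3L$. Testing $\Delta w$ against $\chi^2e^{2\phi}w$ gives
$$
\int_{\{\Lambda\leq2L\}}e^{2\phi}|\nabla w|^2\leq C(\cC+\cR)\,.
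$$
Next let $\tilde\chi$ be a smooth function of $\Lambda$ which equals zero for $\Lambda\leq3L/2$ and one for $\Lambda\geq2L$. We apply Proposition \ref{noncrit} to the components of $\tilde\chi w$. By the previous bound, the terms with derivatives of $\tilde\chi$ contribute at most $C(\cC+\cR)$. This controls the part of the left side of \eqref{step1} where $\Lambda\geq2L$. The remaining part is at most $C\cC$.

\emph{Step 2. We show that}
\be\label{step2}
\cC\leq C\gamma^{-1}\cJ+C_\gamma\cR\,.
\ee
By \eqref{slow} and the choice of $L$, we have $\Delta\log W\geq a/2$ and $|\nabla\log W|^2\leq2m^2$. Put
$$
I_0=\int|\nabla W|^2|w|^2\leq2\cJ\,,\qquad I_1=-\tfrac12\int W\nabla W\cdot\nabla|w|^2\,,\qquad I_2=\int W^2|\nabla w|^2\,.
$$
Integration by parts gives
$$
I_1=I_0+\tfrac12\int W^2(\Delta\log W)|w|^2\,,\qquad I_2=2I_1-\int W^2\,w\cdot\Delta w\leq2I_1+\sqrt{\cJ\cR}\,.
$$
By Lemma \ref{kato},
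$$
2I_1\leq2\theta\sqrt{I_0I_2}+C_\gamma\sqrt{\cJ\cR}\leq2\theta^2I_0+\tfrac12I_2+C_\gamma\sqrt{\cJ\cR}\,.
$$
Hence $I_1\leq2\theta^2I_0+C_\gamma\sqrt{\cJ\cR}$. Since $2\theta^2-1\leq n/\gamma$, we obtain
$$
\tfrac14\int W^2a|w|^2\leq I_1-I_0\leq2n\gamma^{-1}\cJ+C_\gamma\sqrt{\cJ\cR}\,.
$$
On $\{\Lambda\leq3L\}$, Lemma \ref{Lambda}(a) gives $\Theta\geq a/4$, so that $W^2\geq c\,e^{2\phi}$ there. This proves \eqref{step2}.

\emph{Step 3. Removing the derivatives.} We fix $\gamma=\gamma(n)$ so large that \eqref{step1} and \eqref{step2} imply $\int b\,e^{2\phi}|\nabla^\gamma u|^2\leq C\cR$.

Let $q_l=b\,a^l(\Lambda+t)^l$ for $0\leq l\leq\gamma$. By \eqref{slow} there is a $t=t(n)\geq L$ such that $|\nabla\log q_l|\leq\sqrt a$ whenever $K\geq t$. For real $f\in C_c^\infty(\R^n)$ we integrate $\operatorname{div}(q_le^{2\phi}f^2\eta)$ and find
$$
\int q_le^{2\phi}\big(2|\eta|^2+\Delta\phi+\eta\cdot\nabla\log q_l\big)f^2\leq\int q_le^{2\phi}\big(|\eta|^2f^2+|\nabla f|^2\big)\,.
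$$
Since $|\eta|^2+a-|\eta|\sqrt a\geq\frac12(|\eta|^2+a)$, it follows that
$$
\int q_{l+1}e^{2\phi}f^2\leq2t\int q_le^{2\phi}|\nabla f|^2\,.
$$
Applying this $\gamma$ times proves the proposition with $K_0=\max\{12L,t\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{carleman}]
Let first $n=2$. We take $\gamma=0$ and may assume that $\psi$ is smooth. Diagonalizing $\alpha_1\alpha_2$ reduces $\cD$ to the scalar operators $\partial_1\pm\I\partial_2$. For $Z=e^\phi(\partial_1\pm\I\partial_2)e^{-\phi}$ we have $Z^*Z-ZZ^*=2\Delta\phi=4b$, which gives \eqref{carl}.

Now let $n\geq3$ and $F=\cD\psi$. The weight $\mu$ is comparable to $m^{2\gamma}e^{2\phi}$. By \eqref{slow}, $1/m$ is Lipschitz with constant $1/2$, and $|\nabla\phi|\leq m$. Hence both $m$ and $e^\phi$ are comparable at any two points $x,y$ with $|x-y|\leq1/m(y)$.

Let $\chi$ be smooth, supported in the unit ball and equal to one near the origin. We split $\psi=\Gamma*F=\psi_1+u$, where
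$$
\psi_1(x)=\int\chi\big(m(y)(x-y)\big)\,\Gamma(x-y)F(y)\,dy\,.
$$
By the Schur test, $\int m^{2\gamma+2}e^{2\phi}|\psi_1|^2\leq C\int m^{2\gamma}e^{2\phi}|F|^2$. Since $b\leq m^2$, this is the desired bound for $\psi_1$.

The function $u$ has compact support, and it is smooth because its kernel is smooth in $x$. As $\Gamma$ is harmonic away from the origin,
$$
|\nabla^l\Delta u(x)|\leq C\int_{\{|x-y|\leq1/m(y)\}}m(y)^{n+1+l}\,|F(y)|\,dy\,.
$$
The Schur test now gives $\cR\leq C\int m^{2\gamma}e^{2\phi}|F|^2$, where $\cR$ is summed over the real components of $u$. Proposition \ref{laplace} completes the proof.
\end{proof}

\section{Asymptotics and proof of Theorem \ref{main}}\label{sec:asymp}

We call $t\geq0$ \emph{admissible} if $(1+|x|)^{n-1+t}|\psi(x)|$ is bounded. By Proposition \ref{bubbles}, or by \eqref{BFthm}, $t=0$ is admissible. The following multipole expansion is standard. The implied constants in this section may depend on $\psi$.

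\begin{lemma}\label{multipole}
If $t$ is admissible, then there are $Y_l\in\mathcal H_l$ such that, for $|x|\geq2$,
$$
\psi(x)=\sum_{l=0}^{\lceil pt\rceil}Y_l(x)+O\big(|x|^{-n-pt}(\log|x|)^\iota\big)\,,
$$
where $\iota=1$ if $pt$ is an integer and $\iota=0$ otherwise.
\end{lemma}

\begin{proof}
The function $F=\cD\psi$ is $O((1+|y|)^{-n-1-pt})$. So for $l\leq l_0=\lceil pt\rceil<1+pt$ we can define
$$
Y_l(x)=\sum_{|\beta|=l}\frac{(-1)^l}{\beta!}\,\partial^\beta\Gamma(x)\int y^\beta F(y)\,dy\,.
$$
We split the integral $\psi=\Gamma*F$ at $|y|=|x|/2$. In the inner region, $\Gamma(x-y)$ differs from its Taylor polynomial of degree $l_0$ in $y$ by at most $C|y|^{l_0+1}|x|^{-n-l_0}$. This contributes $O(|x|^{-n-pt}(\log|x|)^\iota)$. In the outer region, $\Gamma(x-y)$ and each term of the Taylor polynomial contribute $O(|x|^{-n-pt})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1. A bound on the admissible exponents.} Define $\phi$ by \eqref{weight} with the points and radii of Proposition \ref{bubbles}, so that $V^2\leq C\sum_jB_{y_j,r_j}^2$. Let $\chi_R$ be a cut-off function which equals one for $|x|\leq R$ and zero for $|x|\geq2R$. We apply Theorem \ref{carleman} to $\chi_R\psi$ and use
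$$
|\cD(\chi_R\psi)|^2\leq2V^2\chi_R^2|\psi|^2+2|\nabla\chi_R|^2|\psi|^2\,.
$$
If $K=K(n)$ is large, the term with $V^2$ can be absorbed into the left side. This leaves
$$
\int b\,\chi_R^2|\psi|^2\,\mu\leq CR^{-2}\int_{\{R\leq|x|\leq2R\}}|\psi|^2\,\mu\,.
$$
We have $\mu=O(|x|^{2KJ})$ at infinity. If some $t\geq KJ$ were admissible, the right side would be $O(R^{-n})$. Letting $R\to\infty$ would then give $\psi\equiv0$. So the supremum $t_*$ of the admissible exponents satisfies $t_*\leq KJ$.

\emph{Step 2. The leading term.} Choose an admissible $t$ with $1+pt>t_*$ and apply Lemma \ref{multipole}. If all the $Y_l$ vanished, some exponent larger than $t_*$ would be admissible. Hence there is a least $k$ with $Y_k\not\equiv0$, and $\psi=Y_k+o(|x|^{-n+1-k})$. In particular, $k$ is admissible. Lemma \ref{multipole} with $t=k$ now gives \eqref{expansion}. Finally,
$$
k+1\leq KJ+1\leq2KJ\leq C_nE(\psi)\,.\qedhere
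$$
\end{proof}

\begin{proof}[Proof of Corollary \ref{zeros}]
The Kelvin transform $\tilde\psi(x)=|x|^{-n}(\alpha\cdot x)\,\psi(x_0+x/|x|^2)$ is a weak solution of an equation of the form \eqref{general}, with the same $M$ and the same energy \cite[Section 4]{BF}. Since $|\tilde\psi(x)|=|x|^{1-n}|\psi(x_0+x/|x|^2)|$, the claim follows from Theorem \ref{main}.
\end{proof}

\begin{remark}\label{remainder}
Any $\psi$ with $|\cD\psi|\leq M|\psi|^p$ solves an equation of the form \eqref{general}: take $h(x,z)=|z|^{p-1}|\psi(x)|^{-p-1}\,\cD\psi(x)\,\psi(x)^*$ where $\psi(x)\neq0$, and $h=0$ elsewhere. This yields examples showing that the remainder in \eqref{expansion} cannot be improved in the two respects mentioned in the introduction. Below, $\chi$ is smooth, vanishes on a large ball and equals one near infinity.

Let $\psi_0=n^{(n-1)/2}(1+|x|^2)^{-n/2}(1+\I\alpha\cdot x)\xi$ with $|\xi|=1$. This function solves \eqref{model} and equals $Y_0+O(|x|^{-n})$. For $0\not\equiv Y\in\mathcal H_1$, the function $\psi=\psi_0+\chi\,Y\log|x|$ satisfies $|\psi|\geq|\psi_0|/2$ and $|\cD\psi|=O((1+|x|)^{-n-1})$. Thus $|\cD\psi|\leq M|\psi|^p$ for some $M$, and the logarithm is needed when $k=0$.

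For general $k$, start from the solution in Theorem \ref{examples}. Add $\chi Z$, where $Z\not\equiv0$ is smooth away from the origin, homogeneous of degree $-n-pk$ and supported in a closed cone on which $Y_k$ does not vanish. The sum again satisfies $|\cD\psi|\leq M|\psi|^p$ for some $M$, and it has the same terms $Y_l$. So the two remainders cannot both be $o(|x|^{-n-pk})$.
\end{remark}

\section{Excited states and proof of Theorem \ref{examples}}\label{sec:excited}

For $n=2$, the explicit solutions of \cite[Theorem 7.1]{BF} satisfy
$$
|\psi(x)|^2=\frac{2(2k+1)|x|^{2k}}{1+|x|^{4k+2}}\,,\qquad\int|\psi|^4=4\pi(2k+1)\,.
$$
We therefore assume $n\geq3$. We maximize Ammann's dual functional \cite{Am} in a symmetry class. As in the work of Ding \cite{Di}, the symmetry restores compactness. Our class also forces a prescribed order of vanishing.

\begin{proof}[Proof of Theorem \ref{examples}]
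\emph{Step 1. The ansatz.} Let $\varrho=2/(1+|x|^2)$ and identify $\R^n$ with the punctured sphere $\Sph^n$ through $X=(\varrho x,1-\varrho)$. The Laplacian of the sphere is
$$
\Delta_\Sph f=\varrho^{-2}\big(\Delta f-(n-2)\varrho\,x\cdot\nabla f\big)\,.
$$
Since $(\alpha_1+\I\alpha_2)^2=0$, there is a $\xi\in\C^N$ with $(\alpha_1+\I\alpha_2)\xi=0$ and $|\xi|^2=1/2$. Define
$$
\Psi=\varrho^{n/2}(1+\I\alpha\cdot x)\xi\,,\qquad\zeta=\varrho\,(x_1+\I x_2)\,,\qquad T_f=-\I\varrho^{-1}\alpha\cdot\nabla f\,.
$$
Then $|\Psi|^2=\varrho^{n-1}$. We have $\nabla\varrho=-\varrho^2x$ and $(\alpha\cdot x)\Psi=-\I\Psi+2\I\varrho^{n/2-1}\xi$, and also $\sum_j\alpha_jT_f\alpha_j=(2-n)T_f$. From these relations one computes
\be\label{killing}
\cD\Psi=\tfrac n2\varrho\,\Psi\,,\qquad\cD(T_f\Psi)=-\varrho\big(\Delta_\Sph f+\tfrac{n-2}2T_f\big)\Psi\,,\qquad T_\zeta\Psi=\zeta\Psi\,.
\ee

Define $\vartheta\in[0,\pi/2]$ by $\sin\vartheta=|\zeta|=|X_1+\I X_2|$ and let $T=T_\vartheta$. Where $0<\vartheta<\pi/2$, we have $T^*=-T$, $T^2=-1$ and
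$$
T_\zeta T+TT_\zeta=-2\zeta\cot\vartheta\,,\qquad\Delta_\Sph\vartheta=\cot\vartheta-(n-2)\tan\vartheta\,.
$$
For real functions $f,g$ of $\vartheta$ we put $[f,g]=\zeta^k(f+gT)\Psi$. Then
$$
|[f,g]|^2=\varrho^{n-1}\sin^{2k}\vartheta\,(f^2+g^2)\,.
$$
With $w=\sin^{2k+1}\vartheta\,\cos^{n-2}\vartheta$, the identities \eqref{killing} and the product rule give
\be\label{reduced}
\cD[f,g]=\varrho\,\Big[\,\big(k+\tfrac n2\big)f-w^{-1}(wg)'\,,\ f'-\big(k+\tfrac n2-1\big)g\,\Big].
\ee

Let $q=2^\sharp$ and $q'=2n/(n+1)$. Let $\mathcal Y\subset L^q$ be the closed real subspace of functions of the form $[f,g]$, and let $\mathcal X\subset L^{q'}$ be the closed real subspace of functions of the form $\varrho[f,g]$.

\emph{Step 2. Convolution with $\Gamma$ is a compact map from $\mathcal X$ to $\mathcal Y$.} Consider the functions
$$
\big[P(\sin^2\vartheta),\,\sin\vartheta\cos\vartheta\,Q(\sin^2\vartheta)\big]
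$$
with real polynomials $P$ and $Q$ of degrees at most $d$ and $d-1$. They are smooth and form a finite-dimensional subspace $\mathcal Y_d\subset\mathcal Y$. By \eqref{reduced}, $\cD$ maps $\mathcal Y_d$ into $\varrho\mathcal Y_d$. Since $u=\Gamma*\cD u$ for $u\in\mathcal Y_d$, this map is injective and hence bijective, with inverse $\Gamma*$. The union of the spaces $\varrho\mathcal Y_d$ is dense in $\mathcal X$. By the Hardy--Littlewood--Sobolev inequality, $\Gamma*\mathcal X\subset\mathcal Y$.

The maps $F\mapsto\varrho^{-(n+1)/2}F$ and $\psi\mapsto\varrho^{-(n-1)/2}\psi$ are isometries onto $L^{q'}(\Sph^n)$ and $L^q(\Sph^n)$. They turn $\Gamma*$ into an integral operator whose kernel has norm $c|X-X'|^{1-n}$. The part of this operator with $|X-X'|>\eps$ has a bounded kernel and is compact.

On the sphere, the modulus of $F\in\mathcal X$ is invariant under $O(2)\times O(n-1)$. Since $n\geq3$, every orbit of this group contains a circle of radius at least $1/\sqrt2$. So if $\|F\|_{q'}\leq1$, then $\int_U|F|^{q'}\leq C\eps$ for every ball $U$ of radius $2\eps$. Cover $\Sph^n$ by balls of radius $\eps$ whose doubles $U_i$ have bounded overlap. The part of the operator with $|X-X'|\leq\eps$ maps $F$ to a function whose $L^q$ norm, raised to the power $q$, is at most
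$$
C\sum_i\|F\|_{L^{q'}(U_i)}^q\leq C\eps^{q/q'-1}\,.
$$
This tends to zero with $\eps$, which proves compactness.

\emph{Step 3. Existence and energy.} Let
$$
S=\sup\Big\{\int\langle F,\Gamma*F\rangle:\ F\in\mathcal X,\ \|F\|_{q'}\leq1\Big\}\,.
$$
As a test function we take $F=\cD u$ with $u=[\chi((k+1)\cos\vartheta),0]$, where $\chi$ is smooth, equals one near zero and vanishes on $[1/2,\infty)$. On the support of $u$ we have $\sin^k\vartheta\geq c$, and this support has spherical volume comparable to $(k+1)^{1-n}$. By \eqref{reduced},
$$
\int\langle\cD u,u\rangle\geq c(k+1)^{2-n}\,,\qquad\|\cD u\|_{q'}^2\leq C(k+1)^{2-(n^2-1)/n}\,.
$$
Hence $S\geq c(k+1)^{-1/n}$.

By Step 2, $S$ is attained by some $F$ with $\|F\|_{q'}=1$. The function $u_0=\Gamma*F-S|F|^{q'-2}F$ belongs to $\mathcal Y$, and $\operatorname{Re}\int\langle F',u_0\rangle=0$ for all $F'\in\mathcal X$. Choosing $F'=|u_0|^{q-2}u_0$ shows that $u_0=0$. Therefore $\psi=S^{-(n-1)/2}|F|^{q'-2}F\in\mathcal Y$ solves \eqref{model}, and
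$$
\int|\psi|^{2^\sharp}=S^{-n}\leq C(k+1)\,.
$$

\emph{Step 4. The decay index.} In this step the constants may depend on $\psi$. Write $\psi=[f,g]$. Since $\psi$ is continuous and $|\psi|\leq C\varrho^{(n-1)/2}$, the function $v=\varrho^{-1}|\psi|^{2/(n-1)}$ is a bounded function of $\vartheta$, and $|f|+|g|\leq C\vartheta^{-k}$. By \eqref{reduced},
\be\label{ode}
f'=\big(k+\tfrac n2-1+v\big)g\,,\qquad(wg)'=\big(k+\tfrac n2-v\big)wf\qquad\text{on }(0,\pi/2)\,.
\ee
As $wg\to0$ for $\vartheta\to0$, we obtain for $\vartheta\leq\pi/4$
\be\label{volterra}
|f'(\vartheta)|+|g(\vartheta)|\leq C\vartheta^{-2k-1}\int_0^\vartheta s^{2k+1}|f(s)|\,ds\,.
\ee
If $f=O(\vartheta^{-j})$ for an integer $1\leq j\leq k$, then \eqref{volterra} gives $f=O(\vartheta^{1-j})$. Thus $f$ is bounded near zero. It follows that $|f'|+|g|=O(\vartheta)$ and that $f(0+)$ exists.

If $f(0+)=0$, then \eqref{volterra} gives $\sup_{(0,\vartheta)}|f|\leq C\vartheta^2\sup_{(0,\vartheta)}|f|$. Then $f$ and $g$ vanish near zero, and by \eqref{ode} they vanish everywhere, which is impossible. So $f(0+)\neq0$.

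Since $\vartheta\to0$ as $|x|\to\infty$, we conclude that
$$
|\psi(x)|=\big(c_\psi+o(1)\big)\,(x_1^2+x_2^2)^{k/2}\,|x|^{-n+1-2k}\qquad\text{as }|x|\to\infty
$$
with some $c_\psi>0$. Hence the decay index of $\psi$ is $k$. For $k\geq1$ we also see that $\psi$ vanishes on $\{x_1=x_2=0\}$.
\end{proof}

\end{document}
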